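\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dx}{\,\mathrm{d}x}

\title{A Pointwise Proof of the FDR-Linking Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Su's FDR-linking theorem bounds the false discovery rate of the Benjamini--Hochberg (BH) procedure, under any dependence, by an integral of the error rates that the procedure would have on the null $p$-values alone. We prove the theorem in a few lines, with its original constants and for every compliant procedure. Earlier arguments pass through the distribution of the Simes $p$-value and then transform an integral. We instead verify the inequality for each realization of the data, using only the definition of the BH procedure and the identity $1/y=\int_y^\infty x^{-2}\dx$, and take expectations. We also show that the argument gives nothing away: if some hypotheses are non-null, the bound is the best possible at every nominal level and for every error curve of the nulls.
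\end{abstract}

\noindent{\bf Keywords:} False discovery rate, Benjamini--Hochberg procedure, FDR-linking theorem, compliance, arbitrary dependence.

\section{Introduction}
\label{sec:intro}

The false discovery rate (FDR) and the standard method for controlling it go back to Benjamini and Hochberg \cite{BH95}. Given $p$-values $p_1,\ldots,p_n\in[0,1]$ and a level $0<\alpha<1$, their method, the BH procedure, computes
\[
R=\max\{0\le j\le n:\ \text{at least $j$ of the $p$-values are at most } \alpha j/n\}
\]
and rejects the hypotheses with $p_i\le \alpha R/n$. Because $R$ is maximal, there are exactly $R$ of these. For a general procedure we again write $R$ for the number of rejections, and $V$ for the number of rejected true nulls. The false discovery proportion and the FDR are
\[
\fdp=\frac{V}{\max\{R,1\}},\qquad \fdr=\E[\fdp].
\]

The BH procedure has $\fdr\le\alpha$ under independence \cite{BH95} and under a form of positive dependence \cite{BY01}. Both conditions restrict how the non-null $p$-values depend on the null ones. Su \cite{Su18} found a bound that needs no such restriction.

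To state it, let $n_0\ge1$ be the number of true nulls\footnote{If $n_0=0$, the FDR is zero and there is nothing to prove.} and put $\pi_0=n_0/n$. For $0<x<1$, run the BH procedure at level $x$ on the $n_0$ null $p$-values only. Every rejection in this run is false, so its false discovery proportion is
\begin{equation}\label{eq:fdp0}
\fdp_0(x)=\mathbf{1}\{\text{for some $j\ge1$, at least $j$ null $p$-values are at most } xj/n_0\}.
\end{equation}
Its FDR is $\fdr_0(x)=\E[\fdp_0(x)]$, which depends only on the joint law of the nulls.

\begin{theorem}[The FDR-linking theorem, \cite{Su18}]\label{thm:bh}
Whatever the joint distribution of the $p$-values, the BH procedure at level $\alpha$ has
\begin{equation}\label{eq:link}
\fdr\le \pi_0\alpha+\pi_0\alpha\int_{\pi_0\alpha}^1\frac{\fdr_0(x)}{x^2}\dx .
\end{equation}
\end{theorem}

For instance, if $\fdr_0(x)\le x$, then $\fdr\le\alpha+\alpha\log(1/\alpha)$ for every $n$. The full form of Su's result covers more than the BH procedure. A procedure is \emph{compliant} at level $\alpha$ if each $p$-value it rejects is at most $\alpha R/n$ \cite{BR08,DSZ18}. The BH procedure is compliant by definition, so the next statement contains Theorem~\ref{thm:bh}.

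\begin{theorem}[\cite{Su18}]\label{thm:compliant}
Whatever the joint distribution of the $p$-values, \eqref{eq:link} holds for every procedure that is compliant at level $\alpha$. Here $\fdr_0$ still refers to the BH procedure.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:compliant}. Both sides of \eqref{eq:link} are expectations, and we remove the expectation from each. What remains is
\begin{equation}\label{eq:pointwise}
\fdp\le \pi_0\alpha+\pi_0\alpha\int_{\pi_0\alpha}^1\frac{\fdp_0(x)}{x^2}\dx ,
\end{equation}
a statement about $n$ fixed numbers, which can be read off from \eqref{eq:fdp0} by taking $j=V$. The complete proof is in Section~\ref{sec:proof} and uses nothing else in the paper.

\subsection{Application: optimality at every level}
\label{sec:application}

The form \eqref{eq:pointwise} also helps to decide whether the bound can be improved, since one can try to attain it separately on each realization. Su proved asymptotic sharpness as $\alpha\to0$ for independent uniform nulls \cite[Theorem~4]{Su18}, and asked whether tightness persists under general null dependence \cite[Section~6]{Su18}. The answer is yes if the dependence is specified through the curve $\fdr_0$.

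Call a $p$-value $p$ \emph{valid} if $\P(p\le t)\le t$ for all $t\ge0$. Following \cite{Su18}, the $p$-values satisfy \emph{positive regression dependence within nulls} (PRDN) if $\P(p^{\mathrm{null}}\in D\mid p_i\le t)$ is non-decreasing in $t\in(0,1]$ for every null $i$ and every increasing set $D$. Here $p^{\mathrm{null}}$ is the vector of null $p$-values.

\begin{theorem}\label{thm:optimal}
Fix $0<\alpha<1$, a rational $0<\pi_0<1$, and $\epsilon>0$. Let $F(x)$ be the FDR of the BH procedure at level $x$ on valid null $p$-values $q_1,\ldots,q_m$ with any joint distribution. Then there is a testing problem with valid nulls, null proportion $\pi_0$, and $\fdr_0=F$ on $(0,1)$, in which the BH procedure at level $\alpha$ has
\[
\fdr\ge \pi_0\alpha+\pi_0\alpha\int_{\pi_0\alpha}^1\frac{\fdr_0(x)}{x^2}\dx-\epsilon .
\]
If $F(x)=x$ for all $x$, the $p$-values can also be chosen to satisfy PRDN.
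\end{theorem}

Thus, for $\pi_0<1$, no bound that depends only on $\alpha$, $\pi_0$ and $\fdr_0$ improves on \eqref{eq:link}. Letting $\pi_0\to1$ in the last assertion shows that Su's bound $\alpha+\alpha\log(1/\alpha)$ under PRDN is sharp at each fixed $\alpha$. The proof is in Section~\ref{sec:optimality}.

\subsection{Related work}
\label{sec:related}

The earlier proofs that we know are organized around the Simes $p$-value \cite{Sim86} of the nulls, $S=\min_j n_0p^{\mathrm{null}}_{(j)}/j$, where $p^{\mathrm{null}}_{(j)}$ is the $j$th smallest null $p$-value. The original proof \cite[Section~2.1]{Su18}, which builds on \cite{DSZ18}, has four steps. It bounds the FDP by a maximum over the ranks of the nulls, relaxes this to $\min\{1,\pi_0\alpha/S\}$, identifies the distribution function of $S$ with $\fdr_0$, and evaluates the expectation by Riemann--Stieltjes integration by parts. Fischer, Xu and Ramdas \cite{FXR24} follow the same plan for weighted procedures.

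The shortest earlier argument we know, and the closest to ours, is Wei's \cite[proof of Theorem~3.1]{Wei26}. It shows that $\fdp\ge t$ forces $S\le\pi_0\alpha/t$, takes probabilities, and applies the tail formula $\fdr=\int_0^1\P(\fdp\ge t)\,\mathrm{d}t$. It is written for the BH procedure under a linear bound on the distribution function of $S$. It yields Theorem~\ref{thm:compliant} once one identifies that function with $\fdr_0$ and substitutes $x=\pi_0\alpha/t$. The tail comparison also appears in \cite[Section~6]{Su18} and \cite[Section~7.3]{TGH26}, and Lehmann and Romano \cite{LR05} used one of the same kind for a step-down procedure.

Our proof shares its starting point with these arguments, namely that the $V$ rejected nulls all lie at or below $\alpha R/n$. Moreover, the right-hand side of \eqref{eq:pointwise} equals $\min\{1,\pi_0\alpha/S\}$, so \eqref{eq:pointwise} is Su's bound on the FDP in a different form. Our contribution is to prove it directly in this form, which is linear in $\fdp_0$. The Simes $p$-value and its distribution are then not needed. Neither are the Stieltjes integral and integration by parts, nor the tail formula and change of variables that replace them on Wei's route. The only probabilistic step left is to exchange an expectation with an integral, on which the tail formula itself rests.

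Two further ideas are borrowed. Blanchard and Roquain \cite{BR08} write a reciprocal as an integral of $x^{-2}$ to handle $1/R$ under arbitrary dependence, and we apply that device to the whole ratio $V/R$. The pattern of a deterministic inequality followed by linearity of expectation is familiar from the analysis of the e-BH procedure \cite{WR22}.

\section{Pointwise Linking}
\label{sec:pointwise}

\subsection{Proving the FDR-linking theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:bh} and~\ref{thm:compliant}]
Put $c=\pi_0\alpha$. Inequality \eqref{eq:pointwise} is trivial if $V=0$, so let $V\ge1$. Whenever $cR/V\le x<1$, compliance shows that the $V$ rejected null $p$-values are at most
\begin{equation}\label{eq:key}
\frac{\alpha R}{n}=\frac{cR}{n_0}\le\frac{xV}{n_0},
\end{equation}
and so $\fdp_0(x)=1$ by \eqref{eq:fdp0}. Since $cR/V\ge c$, it follows that
\[
\fdp=\frac VR=\int_{cR/V}^\infty\frac{c}{x^2}\dx
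\le\int_1^\infty\frac{c}{x^2}\dx+\int_c^1\frac{c\,\fdp_0(x)}{x^2}\dx .
\]
The first term on the right equals $c$, so this is \eqref{eq:pointwise}. Taking expectations gives \eqref{eq:link}.\footnote{Tonelli's theorem applies, because \eqref{eq:fdp0} is the indicator of a set described by finitely many linear inequalities in $x$ and the $p$-values.}
\end{proof}

The proof allows ties, zero $p$-values, and procedures that use randomization or side information. It does not use validity of the null $p$-values.

\subsection{Optimality}
\label{sec:optimality}

We now prove Theorem~\ref{thm:optimal}. The non-null $p$-values will be zeros and ones chosen after seeing the nulls, as for Su's informed adversary \cite[Section~2.2]{Su18}. Two things can keep such an adversary from attaining \eqref{eq:pointwise}: the number of rejections must be an integer, and there may be too few non-nulls. We handle the first by repeating each null $p$-value. We handle the second by rescaling the nulls and placing them at random among many ones; random placement of this kind is standard in worst-case examples \cite{GR08}. Neither operation changes $\fdp_0$.

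\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Put $c=\pi_0\alpha$ and $\eta=\alpha(1-\pi_0)$. Sort the given $p$-values as $q_{(1)}\le\cdots\le q_{(m)}$. Let $S=\min_j mq_{(j)}/j\le1$, and let $J$ be the smallest index attaining the minimum. Then $F(x)=\P(S\le x)$ by the definition of the BH procedure. Choose integers $k\ge1/\epsilon$ and $L\ge1/\eta$ such that $L/\pi_0$ is an integer, and set
\[
n_0=kLm,\qquad n=n_0/\pi_0,\qquad\text{so that}\qquad n-n_0=\eta kLm/c .
\]

\emph{The nulls.} Take $k$ copies of each $q_i/L$ together with $n_0-km$ ones, and assign them to the null hypotheses in an independent, uniformly random order. Each null $p$-value $p$ is valid, since for $0\le t<1$,
\[
\P(p\le t)=\frac{k}{n_0}\sum_{i=1}^m\P(q_i\le Lt)\le t .
\]
At a level $x<1$, the ones exceed every critical value. The copies of $q_{(j)}/L$ occupy the null ranks $(j-1)k+1,\ldots,jk$, whose largest critical value is $xjk/n_0=xj/(Lm)$. Hence $\fdp_0(x)=\mathbf{1}\{S\le x\}$ and $\fdr_0=F$. With $a=\max\{S/c,1\}\in[1,1/c]$, the right-hand side of \eqref{eq:pointwise} is
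\begin{equation}\label{eq:value}
c+c\int_{ca}^1\frac{\mathrm{d}x}{x^2}=\frac1a .
\end{equation}

\emph{The non-nulls.} Let $v=kJ$ and $r=\lceil av\rceil\ge v$. Set $r-v$ non-null $p$-values to zero and the others to one. There are enough non-nulls for this whenever
\begin{equation}\label{eq:room}
J\le\eta Lm,
\end{equation}
because then $r-v\le av\le kJ/c\le n-n_0$. Our choice of $L$ guarantees \eqref{eq:room}.

\emph{The FDP.} The $v$ smallest nulls are at most
\[
\frac{q_{(J)}}{L}=\frac{Sv}{n_0}\le\frac{cav}{n_0}\le\frac{\alpha r}{n}.
\]
With the $r-v$ zeros, this makes $r$ $p$-values that are at most $\alpha r/n$. The BH procedure therefore has $R\ge r$ and rejects all of them, so $V\ge v$. It rejects no $p$-value equal to one. Using $a\ge1$ and $v\ge k$, we obtain
\[
\fdp=\frac{V}{V+r-v}\ge\frac vr\ge\frac1{a+1/v}\ge\frac1a-\epsilon .
\]
By \eqref{eq:value}, taking expectations proves the first assertion.

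\emph{The PRDN case.} Let $q_1,\ldots,q_m$ be independent and uniform on $(0,1)$. By Simes's theorem \cite{Sim86}, $S$ is then uniform on $(0,1)$, so $F(x)=x$ for every $m$. Repeat the construction with $L=1$, with $m/\pi_0$ an integer, and without the random ordering. Each null $p$-value is now one of the $q_i$, and $p^{\mathrm{null}}$ is a non-decreasing function of these independent variables. For an increasing set $D$, the probability $\P(p^{\mathrm{null}}\in D\mid q_i=s)$ is therefore non-decreasing in $s$. Its average over $s\in(0,t]$ is then non-decreasing in $t$, which is PRDN.

If \eqref{eq:room} fails, set all non-nulls to one. This lowers our bound on the FDR by at most $\P(J>\eta m)$. By the Glivenko--Cantelli theorem, $\Delta_m=\max_j|q_{(j)}-j/m|$ tends to zero in probability. On the event $J>\eta m$ we have $S\ge1-\Delta_m/\eta$. Thus, for every $0<\delta<1$,
\[
\P(J>\eta m)\le\P(S\ge1-\delta)+\P(\Delta_m>\delta\eta)=\delta+o(1)\qquad(m\to\infty).
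\]
Starting from $\epsilon/2$ in place of $\epsilon$ and taking $m$ large finishes the proof.
\end{proof}

Theorem~\ref{thm:optimal} prescribes the curve $\fdr_0$. If the joint law of the nulls is prescribed instead, \eqref{eq:link} need not be tight. For example, let all nulls equal a single uniform variable $U$, so that $\fdr_0(x)=x$. A compliant procedure rejects no null when $U>\alpha$, and so \eqref{eq:pointwise} gives
\[
\fdr\le\int_0^\alpha\min\Bigl\{1,\frac{\pi_0\alpha}{u}\Bigr\}\,\mathrm{d}u=\pi_0\alpha+\pi_0\alpha\log\frac1{\pi_0}.
\]
This is smaller than the bound \eqref{eq:link} by $\pi_0\alpha\log(1/\alpha)$.

\section{Discussion}
\label{sec:discussion}

The FDR-linking theorem comes down to the comparison of two thresholds in \eqref{eq:key}, and the proof accounts for each part of the bound. The false rejections are enough to trigger the BH procedure on the nulls at every level from $\pi_0\alpha R/V$ upward. The weight $\pi_0\alpha/x^2$ gives that half-line mass $V/R$. The lower limit of integration reflects $V\le R$, and the additive term is the mass beyond level one.

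Several variants need no further work. The right-hand side of \eqref{eq:pointwise} does not involve the procedure, so \eqref{eq:link} also bounds the expected maximum of the FDP over all compliant rejection sets. For $s>0$, using the weight $s(\pi_0\alpha)^s/x^{s+1}$ in the proof gives a moment bound of the kind anticipated in \cite[Section~6]{Su18}:
\[
\E[\fdp^s]\le(\pi_0\alpha)^s+s(\pi_0\alpha)^s\int_{\pi_0\alpha}^1\frac{\fdr_0(x)}{x^{s+1}}\dx .
\]
Since the proof never sorts the $p$-values, it also covers weighted procedures, as considered in \cite{FXR24}. Let the weights $\gamma_i>0$ sum to one, let $\pi_0$ be the total weight of the nulls, and suppose that every rejected $p_i$ is at most $\alpha\gamma_iR$. In \eqref{eq:fdp0}, count the nulls with $p_i\le x\gamma_ij/\pi_0$. Then \eqref{eq:key} becomes $\alpha\gamma_iR\le x\gamma_iV/\pi_0$, and the rest of the proof is unchanged.

A natural next step is to look for a sharp analogue of \eqref{eq:pointwise} for adaptive procedures, whose thresholds involve an estimate of $\pi_0$ computed from the same $p$-values.

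\end{document}
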